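\documentclass[a4paper,11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\sdiv}{div}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent{\LARGE\bf
Annihilators and the inverse problem\\[1mm] on conservation laws
\par}

\vspace{6mm}\par\noindent\hspace*{5mm}\parbox{150mm}{\small
We solve the inverse problem on conservation laws for systems with any numbers of equations, unknowns and independent variables. Near a generic point, the systems admitting a prescribed set of characteristics are exactly those built from the formal adjoints of the operators that annihilate this set. In the analytic category, the only assumption is that each component of the characteristics has a nonzero annihilator. In the smooth category, the result holds for finite sets and for families parameterized by functions of differential functions, with fewer arguments than there are independent variables. Counterexamples show that these assumptions cannot be dropped. We prove the conjecture of Popovych and Bihlo on characteristics that are arbitrary functions of a differential function, and show that it can fail at critical points of that function. As an application, we describe the closures of the two-dimensional vorticity equation that preserve generalized circulation, generalized momenta, energy and all Casimirs.
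\par}\vspace{4mm}

\section{Introduction}

A local conservation law of a system of differential equations $L[u]=0$ is usually encoded by a characteristic, i.e., a tuple~$\lambda$ of differential functions for which $\lambda\cdot L$ is a total divergence. Computing~$\lambda$ for a given~$L$ is a classical task~\cite{Olver}. The design of closure models that retain the conservation laws of an unaveraged system~\cite{BihloBluman} raises the opposite question.

\begin{problem*}
Given a set $\Lambda$ of tuples of differential functions, find all $L$ such that every $\lambda\in\Lambda$ is a conservation-law characteristic of the system $L=0$.
\end{problem*}

After early work of Galindo on evolution equations~\cite{Galindo}, this problem was formulated in general by Popovych and Bihlo~\cite{PB}. Their Theorem~6 states that a single ordinary differential equation has integrating factors $\lambda^1,\dots,\lambda^p$ with nonvanishing Wronskian if and only if $L=\mathrm{DT}[\lambda^1,\dots,\lambda^p]^\dag H$ for some differential function~$H$. Here $\mathrm{DT}$ is the Darboux operator, the monic operator of order~$p$ that annihilates these factors. They stated an analogue for (1+1)-dimensional evolution equations and treated single partial differential equations with several families of zeroth-order characteristics, including the family of all functions of a fixed $\omega(x,u)$. They conjectured that the last result persists for a differential function~$\omega$ of any order \cite[Remark~33]{PB}. They also asked for the closures of the vorticity equation that admit all functions of the vorticity as characteristics, together with those of circulation, momenta and energy \cite[Section~9]{PB}.

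Characteristics involving arbitrary functions of independent variables were also studied by Rosenhaus and Shankar~\cite{RS}. The closest later work known to us is that of Hydon and King \cite[Sections~3 and~4]{HK}. They consider conservation laws that depend linearly on functions of~$x$ subject to linear differential constraints, and obtain relations between the equations and the adjoints of the constraints applied to Lagrange multipliers. Hodograph transformations extend this to functions of $x$ and~$u$. This approach does not cover arguments involving higher derivatives of~$u$, such as the vorticity.

We show that the description of $L$ by adjoints of annihilators is a general principle (Theorem~\ref{thm:Main}). For a finite set~$\Lambda$ it follows from the Lagrange identity. For an infinite set, the difficulty is to choose conserved currents that depend on~$\lambda$ through a differential operator. The main observation is that a single nontrivial linear equation in total derivatives for each component of~$\lambda$ forces all partial derivatives of~$\lambda$ on the jet space to be combinations of its total derivatives. The choice of currents then reduces to a Poincar\'e lemma with coefficients in a module.

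The paper is arranged as follows. Section~\ref{sec:Statement} contains the main theorem and Section~\ref{sec:Tools} the tools for its proof. The smooth case is treated in Section~\ref{sec:Smooth}, the conjecture in Section~\ref{sec:Conjecture} and the analytic case in Section~\ref{sec:Analytic}. In Section~\ref{sec:Sharp} we test the assumptions. Section~\ref{sec:Vorticity} deals with the vorticity equation, and Section~\ref{sec:Conclusion} lists what remains open.

\section{Statement of the main result}\label{sec:Statement}

Let $x=(x_1,\dots,x_n)$ and $u=(u^1,\dots,u^m)$ be the independent and dependent variables. A differential function is a function of finitely many of the coordinates $x_i$, $u^a_\alpha$ on an open subset of the jet space~$\mathrm J^\infty$. We write $\D_i$ for the total derivatives, $\Div F=\D_iF^i$, and $\mathsf E^a=(-\D)^\alpha\p_{u^a_\alpha}$ for the Euler operators. Repeated indices are summed. Locally, and also on the whole jet space, $f$ is a total divergence if and only if $\mathsf Ef=0$ \cite[Theorem~4.7]{Olver}.

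Unless stated otherwise, an \emph{operator} is a linear differential operator in total derivatives whose coefficients are differential functions. A row $P=(P_1,\dots,P_l)$ of operators acts on an $l$-tuple by $P\lambda=P_\mu\lambda^\mu$, and its formal adjoint~$P^\dag$ maps functions to $l$-tuples. By the Lagrange identity,
\begin{equation}\label{eq:Lagrange}
\lambda\cdot P^\dag H-H\,P\lambda\ \text{ is a total divergence.}
\end{equation}

\begin{definition}
Let $\Lambda$ be a set of $l$-tuples of differential functions on an open set $U\subset\mathrm J^\infty$. An $l$-tuple $L$ \emph{admits}~$\Lambda$ if $\mathsf E(\lambda\cdot L)=0$ for all $\lambda\in\Lambda$. A row~$P$ of operators is an \emph{annihilator} of~$\Lambda$ if $P\lambda=0$ for all $\lambda\in\Lambda$.
\end{definition}

When such identities are said to hold near a point, the neighborhood does not depend on~$\lambda$. The annihilators form a left module over the ring of operators.

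\begin{theorem}\label{thm:Main}
Let $U$ be connected, and let one of the following conditions hold.
\begin{itemize}\itemsep=0ex
\item[{\rm(A)}] All functions under consideration are real analytic, and for each $\mu\in\{1,\dots,l\}$ there is a nonzero operator~$S_\mu$ on~$U$ that annihilates the $\mu$th component of every $\lambda\in\Lambda$.
\item[{\rm(S)}] All functions under consideration are smooth, and there are differential functions $\omega^1,\dots,\omega^k$ with $0\leqslant k<n$ and $l$-tuples $\varphi^1,\dots,\varphi^p$ such that every $\lambda\in\Lambda$ has the form $h_s(\omega)\varphi^s$ for some functions $h_1,\dots,h_p$ of $k$ variables.
\end{itemize}
Then there is an open dense set $U_0\subset U$ with the following property. Near each $z\in U_0$ the module of annihilators of~$\Lambda$ has finitely many generators $P^1,\dots,P^N$, and $L$ admits~$\Lambda$ near~$z$ if and only if, near~$z$,
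\begin{equation}\label{eq:Main}
L=(P^1)^\dag H^1+\dots+(P^N)^\dag H^N
\end{equation}
for some differential functions $H^1,\dots,H^N$.
\end{theorem}

For $k=0$, condition~(S) covers every finite set~$\Lambda$. The tuples~$h$ in~(S) may range over any set, so they may be subject to arbitrary constraints. The ``if'' part of the theorem is immediate from~\eqref{eq:Lagrange}.

\section{Tools for solution}\label{sec:Tools}

A \emph{family} is a map from an index set, usually~$\Lambda$, to differential functions of bounded order. Algebraic and differential operations are applied to families member by member. If the orders of the elements of~$\Lambda$ are bounded, then the families $\lambda\mapsto P\lambda$, where $P$ runs through all rows of operators, form a module $M(\Lambda)$ over the differential functions. Let $M_j(\Lambda)$ be the submodule given by rows of order at most~$j$.

\begin{lemma}\label{lem:Currents}
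If $\lambda\cdot L=\D_i(R^i\lambda)$ for all $\lambda\in\Lambda$, with rows of operators $R^i$ independent of~$\lambda$, then $L=P^\dag1$ for an annihilator~$P$. If, in addition, $P^1,\dots,P^N$ generate the annihilators, then $L$ has the form~\eqref{eq:Main}.
\end{lemma}

\begin{proof}
View $L$ as a row of zeroth-order operators and put $P=L-\D_i\circ R^i$. Then $P$ is an annihilator and $P^\dag1=L$. If $P=T_j\circ P^j$, take $H^j=T_j^\dag1$.
\end{proof}

The next lemma is the usual Riquier--Janet argument, cf.~\cite{Seiler}. Rank the derivatives $\D^\beta\lambda^\mu$ by $|\beta|$, then lexicographically in~$\beta$, and then by~$\mu$. The \emph{leader} of a row of operators is the highest derivative occurring in it. The row is \emph{monic} if the coefficient of its leader is~1.

\begin{lemma}\label{lem:Janet}
Every nonempty open subset of~$U$ contains a nonempty open set~$U'$ with monic annihilators $P^1,\dots,P^N$ that have the following property. Call a derivative \emph{parametric} if it is not obtained by differentiating one of their leaders zero or more times. Then no nonzero annihilator on an open subset of~$U'$ involves only parametric derivatives. In particular, $P^1,\dots,P^N$ generate the annihilators near each point of~$U'$. The same holds for partial differential operators on a finite-order jet space on which $\Lambda$ is defined.
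\end{lemma}

\begin{proof}
The set of leaders of monic annihilators on an open set is closed under differentiation, and it can only grow when the open set shrinks. By Dickson's lemma, such sets are finitely generated and their ascending chains stabilize. Choose~$U'$ so that no further shrinking enlarges this set, and let the leaders of $P^1,\dots,P^N$ generate it. A nonzero annihilator involving only parametric derivatives could be made monic on a smaller open set, which would give a new leader. Finally, every row reduces modulo the $P^j$ to one involving only parametric derivatives.
\end{proof}

We call a module of families \emph{stable} if it is closed under the partial derivatives with respect to all jet coordinates. It is then closed under total derivatives too.

\begin{lemma}\label{lem:Stable}
Suppose that, on an open set, the $\mu$th components of all $\lambda\in\Lambda$ are annihilated by a monic operator~$S_\mu$, $\mu=1,\dots,l$. Then the orders of the elements of~$\Lambda$ are bounded there, and $M(\Lambda)$ is stable. Moreover, there is $c_0\geqslant1$ such that every partial derivative maps $M_j(\Lambda)$ into $M_{j+c_0}(\Lambda)$ for all~$j$.
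\end{lemma}

\begin{proof}
Fix $\mu$ and~$a$. Write $f=\lambda^\mu$, $f_\alpha=\p f/\p u^a_\alpha$ and $S_\mu=S^\beta\D^\beta$, with leader $\D^\kappa$. Let $\prec$ be the order on multi-indices used in the ranking. Since $[\p_{u^a_\gamma},\D_i]=\p_{u^a_{\gamma-\delta_i}}$, we have
\begin{equation}\label{eq:Commutation}
\p_{u^a_\gamma}\D^\beta f=\sum_{\nu\leqslant\beta}\binom\beta\nu\D^{\beta-\nu}f_{\gamma-\nu},
\end{equation}
where terms with a negative entry in $\gamma-\nu$ are omitted. Differentiate $S_\mu f=0$ with respect to~$u^a_{\alpha+\kappa}$. In the resulting terms with $f_{\alpha+\kappa-\nu}$ we have $\nu\preceq\beta\preceq\kappa$. Hence $\alpha+\kappa-\nu\succ\alpha$ unless $\nu=\beta=\kappa$. This gives
\begin{equation}\label{eq:Recursion}
f_\alpha=-\frac{\p S^\beta}{\p u^a_{\alpha+\kappa}}\,\D^\beta f-\sum_{\alpha'\succ\alpha}T_{\alpha\alpha'}f_{\alpha'},
\end{equation}
where the sum is finite and the operators $T_{\alpha\alpha'}$ do not depend on~$\lambda$.

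Let $q\geqslant0$ bound the orders of the coefficients of all~$S_\mu$. For a given~$\lambda$, consider the greatest~$\alpha$ with $f_\alpha\not\equiv0$. If $|\alpha|>q$, the right-hand side of~\eqref{eq:Recursion} vanishes, which is impossible. Thus all $\lambda\in\Lambda$ have order at most~$q$. Downward induction on~$\alpha$ in~\eqref{eq:Recursion} shows that the finitely many nonzero families~$f_\alpha$ belong to $M(\Lambda)$, and so to some $M_{c_0}(\Lambda)$ with $c_0\geqslant1$. The last assertion follows from~\eqref{eq:Commutation} for $\p_{u^a_\alpha}$, and then for $\p_{x_i}=\D_i-u^a_{\alpha+\delta_i}\p_{u^a_\alpha}$.
\end{proof}

We also need the standard descent in the variational bicomplex~\cite{Anderson}, with coefficients in a stable module. Put $\dd x=\dd x_1\wedge\dots\wedge\dd x_n$.

\begin{lemma}\label{lem:Closed}
Let $M$ be a stable module of families on an open set, and let $f\in M$ satisfy $\mathsf Ef=0$. Then there is a closed $n$-form~$\eta$ on a finite-order jet space, with coefficients in~$M$, whose horizontal part is $f\,\dd x$. If $\eta=\dd\vartheta$ for a form~$\vartheta$ with coefficients in~$M$, then $f=\D_iF^i$ with $F^i\in M$.
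\end{lemma}

\begin{proof}
Expand forms in $\dd x_i$ and the contact forms $\theta^a_\alpha=\dd u^a_\alpha-u^a_{\alpha+\delta_i}\dd x_i$. Then $\dd=\dd_{\rm h}+\dd_{\rm v}$, where $\dd_{\rm h}g=(\D_ig)\,\dd x_i$ and $\dd_{\rm h}\theta^a_\alpha=\dd x_i\wedge\theta^a_{\alpha+\delta_i}$. Both differentials preserve forms with coefficients in~$M$.

We claim that on such forms, for each contact degree $s\geqslant1$, the differential $\dd_{\rm h}$ is exact in horizontal degrees less than~$n$. The real span~$\Theta$ of the $\theta^a_\alpha$ is a free $\mathbb R[\xi_1,\dots,\xi_n]$-module under $\xi_i\theta^a_\alpha=\theta^a_{\alpha+\delta_i}$. Let the $\xi_i$ act on $\Theta^{\otimes s}$ by the Leibniz rule. This module is again free, and $\bigwedge^s\Theta$ is a direct summand of it. Hence the Koszul differential $\delta=\dd x_i\wedge\xi_i$ with values in $M\otimes_{\mathbb R}\bigwedge^s\Theta$ is exact in degrees less than~$n$. Give a product of contact forms the weight $\sum|\alpha|$. Then $\delta$ raises the weight by one, whereas $\dd_{\rm h}-\delta$ preserves it. The top-weight part of a $\dd_{\rm h}$-closed form is therefore $\delta$-exact, and it can be removed by subtracting a $\dd_{\rm h}$-exact form. Induction on the weight proves the claim.

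Put $\eta_0=f\,\dd x$. Integration by parts gives $\dd_{\rm v}\eta_0=(\mathsf E^af)\,\theta^a\wedge\dd x-\dd_{\rm h}\eta_1=-\dd_{\rm h}\eta_1$ for a form~$\eta_1$ of bidegree $(n-1,1)$ with coefficients in~$M$. If $\dd_{\rm v}\eta_{s-1}=-\dd_{\rm h}\eta_s$, then $\dd_{\rm v}\eta_s$ is $\dd_{\rm h}$-closed. By the claim, it equals $-\dd_{\rm h}\eta_{s+1}$ if $s<n$ and vanishes if $s=n$. Thus $\eta=\eta_0+\dots+\eta_n$ is closed. The last assertion is the horizontal part of the equality $\eta=\dd\vartheta$.
\end{proof}

\section{The inverse problem for smooth families of characteristics}\label{sec:Smooth}

We first prove the result under explicit conditions at a point. Let $\Lambda$ be as in~(S), and suppose that the matrix $(\D_i\omega^c)$ has rank~$k$ at~$z$. Near~$z$, choose a basis $X_1,\dots,X_{n-k},Y_1,\dots,Y_k$ of the operators of the form $g^i\D_i$ such that
\[
X_b\omega^c=0,\qquad Y_c\omega^{c'}=\delta_c^{c'}.
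\]
By induction on the order, every operator can be written as $r^\gamma Y^\gamma+T^bX_b$ with differential functions~$r^\gamma$ and operators~$T^b$. Since $Y^\gamma g(\omega)=(\p^\gamma g)(\omega)$, we obtain:
\begin{equation}\label{eq:Tangential}
\text{an operator annihilates all functions of $\omega$ if and only if it has the form $T^bX_b$.}
\end{equation}
The \emph{Wronskian matrix} of $\varphi^1,\dots,\varphi^p$ is the matrix whose $s$th column lists the components of $X_{b_1}\cdots X_{b_j}\varphi^s$ for all $j\geqslant0$ and all $b_1,\dots,b_j$. Suppose that it has rank~$p$ at~$z$. Inverting a nonzero minor gives rows~$Q_s$, polynomial in the~$X_b$, with $Q_s\varphi^{s'}=\delta_s^{s'}$ near~$z$.

\begin{theorem}\label{thm:Smooth}
Under these two rank conditions, $L$ admits~$\Lambda$ near~$z$ if and only if $L=P^\dag1$ for an annihilator~$P$ of~$\Lambda$. If $h_1,\dots,h_p$ run independently through all smooth functions, this is equivalent to
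\begin{equation}\label{eq:Explicit}
L=H-Q_s^\dag(\varphi^s\cdot H)+Q_s^\dag X_b^\dag H^{sb}
\end{equation}
for some $l$-tuple~$H$ and some differential functions~$H^{sb}$.
\end{theorem}

\begin{proof}
The $Q_s$ commute with multiplication by functions of~$\omega$, so $Y^\gamma Q_s\lambda=(\p^\gamma h_s)(\omega)$. Hence $M(\Lambda)$ is spanned by the families $(\p^\gamma h_s)(\omega)$, and it is stable.

Let $L$ admit~$\Lambda$. Lemma~\ref{lem:Closed} for $f=\lambda\cdot L$ gives a closed form $\eta=(\p^\gamma h_s)(\omega)\,\eta^{\gamma s}$ on some~$\mathrm J^r$, where the finitely many forms $\eta^{\gamma s}$ do not depend on~$\lambda$. The differentials $\dd\omega^c$ are independent at~$z$. Complete $\omega$ to coordinates $(\omega,w)$ on a box around~$z$ with $w(z)=0$. Let $\mathsf K$ be the Poincar\'e homotopy operator for the contraction $(\omega,w)\mapsto(\omega,\tau w)$, $0\leqslant\tau\leqslant1$. The pullback of an $n$-form to the slice $w=0$ vanishes because $k<n$. Hence $\eta=\dd\mathsf K\eta$. The operator $\mathsf K$ is linear over functions of~$\omega$, so $\mathsf K\eta=(\p^\gamma h_s)(\omega)\,\mathsf K\eta^{\gamma s}$ has coefficients in $M(\Lambda)$. Lemmas~\ref{lem:Closed} and~\ref{lem:Currents} give $L=P^\dag1$.

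Now let the $h_s$ be arbitrary. The scalar operator $g\mapsto P(g\varphi^s)$ annihilates all functions of~$\omega$, so it equals $T^{sb}X_b$ by~\eqref{eq:Tangential}. Therefore
\[
P=P\circ(1-\varphi^sQ_s)+T^{sb}X_bQ_s.
\]
Taking adjoints gives~\eqref{eq:Explicit}. The converse statements follow from~\eqref{eq:Lagrange}, since the rows of $1-\varphi^sQ_s$ and the rows $X_bQ_s$ are annihilators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main} under condition {\rm(S)}]
By Lemmas~\ref{lem:Currents} and~\ref{lem:Janet} and Theorem~\ref{thm:Smooth}, it suffices to achieve both rank conditions on a nonempty open subset of any given nonempty open set, possibly with fewer $\omega$'s and~$\varphi$'s. We may thus shrink the domain freely.

First let $(\D_i\omega^c)$ have rank~$k$. We claim that any~$f$ with $X_bf=0$ for all~$b$ is, after shrinking, a function of~$\omega$. Since $k<n$, the set consisting of~$f$ and all functions of~$\omega$ is annihilated by~$X_1$, which can be made monic. By Lemma~\ref{lem:Stable}, for each jet coordinate~$y$ there is an operator~$R_y$ that acts on this set as~$\p_y$. The operator $R_y-(\p_y\omega^c)Y_c$ annihilates all functions of~$\omega$. By~\eqref{eq:Tangential}, it also annihilates~$f$. Thus $\dd f=(Y_cf)\,\dd\omega^c$, which proves the claim.

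In general, pass to an open set where $(\D_i\omega^c)$ has constant rank, and keep a maximal set of $\omega$'s with independent total gradients. By the claim, the other $\omega$'s are functions of these and can be discarded.

Next pass to an open set where the Wronskian matrix has constant rank~$p'$ and, after renumbering, its first $p'$ columns are independent. Any further column is a combination of these columns with coefficients~$f_1,\dots,f_{p'}$. Applying $X_b$ to this relation and using the independence gives $X_bf_s=0$. Hence the~$f_s$ are functions of~$\omega$, and the tuples $\varphi^s$ with $s>p'$ can be discarded as well.
\end{proof}

For $n=l=1$, $k=0$ and a nonvanishing Wronskian, division with remainder shows that the Darboux operator generates the annihilators. Thus Theorem~\ref{thm:Smooth} contains \cite[Theorem~6]{PB}.

For finite sets there is also an elementary inhomogeneous version, which needs no shrinking. Given $l$-tuples $\lambda^1,\dots,\lambda^p$ and $j\geqslant0$, put
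\begin{equation}\label{eq:Gram}
\Gamma^{ss'}=\sum_{|\alpha|\leqslant j}\D^\alpha\lambda^s\cdot\D^\alpha\lambda^{s'},\qquad
Q_s=(\Gamma^{-1})_{ss'}\sum_{|\alpha|\leqslant j}(\D^\alpha\lambda^{s'})\cdot\D^\alpha .
\end{equation}
Then $Q_s\lambda^{s'}=\delta_s^{s'}$ on the open set where $\det\Gamma\ne0$.

\begin{lemma}\label{lem:Finite}
Let $R^1,\dots,R^p$ be differential functions. On any open set where $\det\Gamma\ne0$, all the functions $\lambda^s\cdot L-R^s$ are total divergences if and only if
\[
L=H-Q_s^\dag(\lambda^s\cdot H)+Q_s^\dag(R^s+\Div F^s)
\]
for some $l$-tuple~$H$ and some $n$-tuples~$F^s$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Lagrange}, $\lambda^{s'}\cdot Q_s^\dag B$ equals $\delta_s^{s'}B$ up to a total divergence, for any function~$B$. This proves the ``if'' part. Conversely, if $\lambda^s\cdot L=R^s+\Div F^s$, take $H=L$.
\end{proof}

The lemma remains true if only spatial derivatives are used in~\eqref{eq:Gram} and in $\Div$. With $\lambda^s=\delta\rho^s/\delta u$ and $R^s=-\p_t\rho^s$, it describes the evolution systems $u_t=L$ with prescribed conserved densities~$\rho^s$ in any space dimension, cf.\ \cite[Theorem~24]{PB}.

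\section{Arbitrary functions of a differential function}\label{sec:Conjecture}

We now prove the conjecture in \cite[Remark~33]{PB}. The result includes points where the total gradient of~$\omega$ vanishes, which Theorem~\ref{thm:Smooth} does not reach.

\begin{theorem}\label{thm:Conjecture}
Let $n\geqslant2$, $l=1$, and let $\omega$ be a smooth differential function. Suppose that at~$z$ either
\begin{itemize}\itemsep=0ex
\item[{\rm(i)}] $\D_i\omega\ne0$ for some~$i$, or
\item[{\rm(ii)}] $\omega$ has order $r\geqslant0$ and $\p\omega/\p u^a_\alpha\ne0$ for some $a$ and~$\alpha$ with $|\alpha|=r$.
\end{itemize}
Then $L$ admits all smooth functions $h(\omega)$ near~$z$ if and only if, near~$z$,
\begin{equation}\label{eq:Conjecture}
L=\D_i(G^{ij}\D_j\omega)\quad\text{for some differential functions}\quad G^{ij}=-G^{ji}.
\end{equation}
If $\omega$ is an independent variable or a nonzero linear combination of the~$u^a_\alpha$ with constant coefficients, then the equivalence also holds on the whole jet space.
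\end{theorem}

If $\omega$ is not constant on any open set, then (i) already holds on an open dense set.

\begin{proof}
For $L$ as in~\eqref{eq:Conjecture} we have $h(\omega)L=\D_i\big(h(\omega)G^{ij}\D_j\omega\big)$, which gives the ``if'' part.

For the converse, let $M$ be the stable module spanned by the families $h\mapsto h^{(\nu)}(\omega)$, $\nu\geqslant0$. In both cases $\dd\omega\ne0$ at~$z$. Lemma~\ref{lem:Closed} and the homotopy from the proof of Theorem~\ref{thm:Smooth}, with $k=1<n$, therefore give
\begin{equation}\label{eq:CurrentH}
h(\omega)L=\D_i\sum_{\nu=0}^Nh^{(\nu)}(\omega)F^i_\nu
\end{equation}
with $F^i_\nu$ independent of~$h$. The coefficient of $h^{(N+1)}$ yields $F^i_N\D_i\omega=0$.

We show that any relation $F^i\D_i\omega=0$ implies $F^i=G^{ij}\D_j\omega$ with skew-symmetric~$G$. If, say, $\D_1\omega\ne0$ at~$z$, put $G^{i1}=-G^{1i}=F^i/\D_1\omega$ for $i>1$ and let the other entries vanish. Otherwise (ii) holds and the functions $y_i=\D_i\omega$ vanish at~$z$. Put $\sigma_a(\xi)=\sum_{|\alpha|=r}\xi^\alpha\,\p\omega/\p u^a_\alpha$, evaluated at~$z$, and choose $a$ with $\sigma_a\ne0$. The derivatives of~$y_i$ with respect to the $u^a_\gamma$, $|\gamma|=r+1$, are the coefficients of the polynomial $\xi_i\sigma_a(\xi)$. These $n$ polynomials are linearly independent, so the $y_i$ can be completed to coordinates $(y,w)$ near~$z$. Differentiating $y_jF^j=0$ gives $F^i=-y_j\p_{y_i}F^j$. Hence
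\[
F^i=\int_0^1\frac{\dd}{\dd\tau}\big(\tau F^i(\tau y,w)\big)\,\dd\tau
=y_j\int_0^1\tau\,\big(\p_{y_j}F^i-\p_{y_i}F^j\big)(\tau y,w)\,\dd\tau ,
\]
as required.

Thus $F^i_N=G^{ij}\D_j\omega$. If $N\geqslant1$, subtract the null divergence with components $\D_j\big(h^{(N-1)}(\omega)G^{ij}\big)$ from the current in~\eqref{eq:CurrentH}. This lowers~$N$. When $N=0$, setting $h=1$ gives~\eqref{eq:Conjecture}.

In the linear cases, $\omega$ is a global linear coordinate, and the $\D_i\omega$ are either constants or independent linear coordinates. Both homotopies are then defined globally.
\end{proof}

\begin{example}\label{ex:Hessian}
The conjecture can fail at critical points of~$\omega$. Let $m=1$, $n\geqslant2$, $\omega=|\nabla u|^2$ and $L=\det(u_{x_ix_j})$. For any function~$g$, the form $g(\nabla u)L\,\dd x$ is the horizontal part of the closed form $g(\nabla u)\,\dd u_{x_1}\wedge\dots\wedge\dd u_{x_n}$. Hence $L$ admits all $h(\omega)$. The right-hand side of~\eqref{eq:Conjecture} equals $(\D_iG^{ij})\D_j\omega$, so it vanishes wherever $\nabla u=0$. Since $L$ does not, the representation~\eqref{eq:Conjecture} fails near every point with $\nabla u=0$.
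\end{example}

\section{The inverse problem for analytic sets of characteristics}\label{sec:Analytic}

Under condition~(A), no parameterization of~$\Lambda$ is available. We replace the homotopy formula by the de Rham form of the Cauchy--Kovalevskaya--Kashiwara theorem; see \cite{Kashiwara} and \cite[Section~4.3]{HTT}. It reads as follows.

\emph{Let $\mathcal N$ be a coherent $\mathcal D$-module on a complex manifold~$\mathcal Y$. Let $Z$ be a complex submanifold whose conormal bundle meets the characteristic variety of~$\mathcal N$ only in the zero section. Then the restriction to~$Z$ of the de Rham complex $\Omega^\bullet_{\mathcal Y}\otimes\mathcal N$ is quasi-isomorphic to the de Rham complex of the induced $\mathcal D_Z$-module, both complexes starting in degree zero.}

In particular, at points of~$Z$ the first complex is exact in degrees greater than $\dim Z$.

\begin{proof}[Proof of Theorem~\ref{thm:Main} under condition {\rm(A)}]
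Every nonempty open subset of~$U$ contains a smaller one on which all $S_\mu$ can be made monic. There Lemma~\ref{lem:Stable} applies, so $\Lambda$ is defined on some~$\mathrm J^q$ and $M(\Lambda)$ is stable. Shrink the set again so that Lemma~\ref{lem:Janet} holds both for total derivatives and for partial derivatives on~$\mathrm J^q$. Denote by $T^1,\dots,T^{N'}$ the monic partial differential annihilators obtained. Let $U_0$ be the union of all open sets constructed in this way, and fix a point~$z$ in one of them.

\medskip\noindent{\bf Counting parametric derivatives.}
Let $\pi(j)$ be the number of parametric partial derivatives of order at most~$j$ with respect to $T^1,\dots,T^{N'}$. As families, these derivatives are linearly independent over the germs of differential functions at~$z$. Indeed, freezing the coordinates of order greater than~$q$ at suitable values would turn a nontrivial relation into one on an open subset of~$\mathrm J^q$, contrary to Lemma~\ref{lem:Janet}.

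By Lemma~\ref{lem:Stable}, these $\pi(j)$ families belong to $M_{c_0j}(\Lambda)$. Using the monic equations $S_\mu\lambda^\mu=0$, we can eliminate the leader of each $S_\mu$ and all its derivatives without raising the order. Hence $M_{c_0j}(\Lambda)$ has $O(j^{n-1})$ generators. Analytic germs form an integral domain, so
\begin{equation}\label{eq:Growth}
\pi(j)=O(j^{n-1}).
\end{equation}

\medskip\noindent{\bf The associated $\mathcal D$-module.}
Let $L$ admit~$\Lambda$ near~$z$, and let $\eta$ be the closed form given by Lemma~\ref{lem:Closed} for $f=\lambda\cdot L\in M(\Lambda)$. For $r\geqslant q$, let $N_r$ be the module spanned by all partial derivatives of the components of~$\lambda$ over the analytic germs on~$\mathrm J^r$ at~$z$. Stability gives $N_r\subset M(\Lambda)$. Conversely, total derivatives are combinations of partial ones, so for large~$r$ the form~$\eta$ is a form on~$\mathrm J^r$ with coefficients in~$N_r$.

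Consider the finite linear system
\begin{equation}\label{eq:System}
T^1\lambda=\dots=T^{N'}\lambda=0,\qquad \p\lambda^\mu/\p u^a_\alpha=0,\quad q<|\alpha|\leqslant r.
\end{equation}
It defines a coherent $\mathcal D$-module~$\mathcal N$ on a complex neighborhood~$\mathcal Y$ of~$z$ in the complexification of~$\mathrm J^r$. Modulo~\eqref{eq:System}, every row of partial differential operators reduces to a combination of the parametric derivatives, and these are independent in~$N_r$. Therefore the stalk $\mathcal N_z$ is $N_r\otimes\mathbb C$.

\medskip\noindent{\bf A noncharacteristic submanifold.}
The fiber over~$z$ of the characteristic variety of~$\mathcal N$ is contained in the support of the graded module $\mathbb C[\xi]^l/\Sigma$. Here $\xi\in T^*_z\mathcal Y$, and $\Sigma$ is generated by the principal symbols of~\eqref{eq:System} at~$z$. The equations are monic, so the part of this module of degree at most~$j$ is spanned by $\pi(j)$ monomials. By~\eqref{eq:Growth}, its support is an algebraic cone of dimension at most $n-1$.

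Hence some linear subspace of $T^*_z\mathcal Y$ of codimension $n-1$ meets this cone only at the origin. It is the conormal space at~$z$ of a submanifold~$Z$ of dimension $n-1$. The characteristic variety is closed and conic, so $Z$ is noncharacteristic in a neighborhood of~$z$.

The quoted theorem shows that the de Rham complex of~$\mathcal N$ is exact in degree~$n$ at~$z$. Taking real parts, we obtain $\eta=\dd\vartheta$, where $\vartheta$ has coefficients in $N_r\subset M(\Lambda)$. Lemmas~\ref{lem:Closed} and~\ref{lem:Currents} now give~\eqref{eq:Main}.
\end{proof}

\section{Sharpness of the assumptions}\label{sec:Sharp}

It would be natural to expect~\eqref{eq:Main} for every set~$\Lambda$, at every point and in the smooth category. Each of these extensions is false.

\begin{example}
The annihilators~$S_\mu$ in~(A) and the inequality $k<n$ in~(S) cannot be dropped. Let $m=l=1$, and let $\Lambda$ consist of all polynomials in $\omega=(u_{x_1},\dots,u_{x_n})$. As in Example~\ref{ex:Hessian}, $L=\det(u_{x_ix_j})$ admits~$\Lambda$. Where $L\ne0$, every operator has the form $r^\gamma Y^\gamma$ in the notation of Section~\ref{sec:Smooth}. Thus the only annihilator is zero, and~\eqref{eq:Main} fails on every open set.
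\end{example}

\begin{example}
The set $U_0$ cannot in general be all of~$U$. Let $n=m=l=1$, $\Lambda=\{u_x\}$ and $L=1+u_{xx}$, so that $u_xL=\D_x(u+u_x^2/2)$. Suppose that~\eqref{eq:Main} holds near a jet of the zero function. Integration by parts then gives $u_xL=\D_x(Ru_x)$ for an operator~$R$, whence $Ru_x=u+u_x^2/2+\mathrm{const}$. This is impossible because $Ru_x$ vanishes on the jets of all constant functions.
\end{example}

\begin{example}
Analyticity cannot be dropped in~(A). Let $n=3$ and $l=2$. Put $w=x_1+\mathrm ix_2$, $v=x_3+\mathrm i|w|^2$ and $\mathsf Z=\D_{\bar w}-\mathrm iw\D_3$, so that $\mathsf Zw=\mathsf Zv=0$. Let $\Lambda$ consist of the pairs $(\operatorname{Re}F,\operatorname{Im}F)$, where $F$ is a complex polynomial in $w$ and~$v$. In the Weyl algebra, $\mathsf Z$ and $\bar{\mathsf Z}$ have a nonzero common left multiple. Its real and imaginary parts annihilate both components, so the operators~$S_\mu$ exist.

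If $(P_1,P_2)$ is an annihilator, then $P_1-\mathrm iP_2$ annihilates every~$F$. Dividing by~$\mathsf Z$ leaves a remainder in $\D_w$ and~$\D_3$. The remainder vanishes because the Jacobian of $(w,v)$ with respect to these two derivatives is invertible. Thus $P_1-\mathrm iP_2=B\circ\mathsf Z$, and~\eqref{eq:Main} implies $L^1-\mathrm iL^2=\mathsf ZH$ for a complex differential function~$H$.

By Lewy's theorem~\cite{Lewy}, there is a smooth function $g(x)$ for which $\mathsf Zy=g$ has no smooth solution $y(x)$ on any open set. The pair $L=(\operatorname{Re}g,-\operatorname{Im}g)$ admits~$\Lambda$, since each $\lambda\cdot L$ depends only on~$x$. It is nowhere of the form~\eqref{eq:Main}, because evaluating~$H$ on a function $u(x)$ would solve Lewy's equation.
\end{example}

For a single equation, the case excluded by~(A) is strongly restricted.

\begin{proposition}\label{pro:Dichotomy}
Let $l=1$, and let $\Lambda$ be a set of analytic differential functions of order at most~$q$ on a connected open set~$U$. If $\Lambda$ has no nonzero analytic annihilator on~$U$, then the analytic differential functions on~$U$ that admit~$\Lambda$ have bounded order.
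\end{proposition}

\begin{proof}
We work over the field of fractions of the analytic differential functions on~$U$. Let $W$ be the finite-dimensional space spanned by the families $\D^\beta(\p\lambda/\p u^a_\alpha)$ with $|\alpha|,|\beta|\leqslant q$. The elements of~$W$ of the form $\lambda\mapsto R\lambda$ constitute a subspace with a finite basis. They are therefore given by operators~$R$ of order at most some~$c$, and $R$ is unique since there are no annihilators. The equation $\mathsf E^a(\lambda L)=0$ reads
\[
(-\D)^\alpha\left(\frac{\p L}{\p u^a_\alpha}\,\lambda\right)=-(-\D)^\alpha\left(L\,\frac{\p\lambda}{\p u^a_\alpha}\right).
\]
Its right-hand side lies in~$W$. Hence the operator acting on~$\lambda$ on the left has order at most~$c$ for every~$a$, which means that $L$ has order at most~$c$.
\end{proof}

Thus, for a single equation and any analytic set of characteristics of bounded order, either~\eqref{eq:Main} holds generically or the order of the equation is bounded in terms of~$\Lambda$. The bound on the orders in~$\Lambda$ is needed. The set of all $\p_{x_1}^{2j}u$ has no nonzero annihilator by Lemma~\ref{lem:Stable}, yet it is admitted by every $\p_{x_1}^{2i+1}u$.

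\section{Conservative parameterization for the vorticity equation}\label{sec:Vorticity}

Consider the closed averaged vorticity equation
\begin{equation}\label{eq:Vorticity}
\zeta_t+\{\psi,\zeta\}=V[\psi],\qquad \zeta=\psi_{xx}+\psi_{yy},\qquad \{f,g\}=\D_xf\,\D_yg-\D_yf\,\D_xg.
\end{equation}
For $V=0$ it has the characteristics
\begin{equation}\label{eq:VortChars}
h(t),\quad f(t)x,\quad g(t)y,\quad \psi,\quad \tilde h(\zeta)
\end{equation}
with arbitrary smooth $h$, $f$, $g$ and~$\tilde h$ \cite[Sections~8 and~9]{PB}. They correspond to generalized circulation, generalized momenta, energy and the Casimirs. By linearity, \eqref{eq:Vorticity} keeps these characteristics if and only if $V$ admits them.

Let $\nabla$ and $\sdiv$ be the total gradient and divergence in $(x,y)$. Put
\[
(\chi^1,\chi^2,\chi^3)=(x,y,\psi),\qquad \lambda^s=\{\chi^s,\zeta\},\qquad\text{so that}\qquad(\lambda^1,\lambda^2,\lambda^3)=(\zeta_y,-\zeta_x,\{\psi,\zeta\}).
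\]
Fix $j\geqslant1$ and define $\Gamma$ and~$Q_s$ by~\eqref{eq:Gram}, using only $\D_x$ and~$\D_y$. Let $\Omega_j$ be the set where $\det\Gamma\ne0$.

The sets $\Omega_j$ increase with~$j$, and $\Omega_1$ is already dense. Indeed, $\det\Gamma$ is a polynomial, and for $j=1$ it equals $\psi_{xy}^2$ where $\zeta_y=\zeta_{xx}=1$ and $\zeta_x=\zeta_{xy}=\zeta_{yy}=0$. A jet lies outside all~$\Omega_j$ exactly when $\{c_1x+c_2y+c_3\psi,\zeta\}$ vanishes there, with all its spatial derivatives, for some nonzero constant vector~$c$. Such a flow is, to infinite spatial order, steady in a uniformly moving frame or has translation-invariant vorticity.

\begin{theorem}\label{thm:Vorticity}
Let $V$ be a smooth differential function on the whole jet space that admits~\eqref{eq:VortChars}. Then, on~$\Omega_j$,
\begin{gather}
V=\{G,\zeta\}+\zeta_t\sdiv K-\nabla\zeta\cdot\D_tK,\label{eq:V}\\
K=\big(H^1,\ H^2+Q_1^\dag(\sdiv F^0-\zeta_xH^1-\zeta_yH^2)\big),\label{eq:K}\\
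G=H^0+Q_s^\dag\big(\sdiv F^s-\lambda^sH^0-\zeta_tK\cdot\nabla\chi^s-\chi^s\D_t(K\cdot\nabla\zeta)\big)+Q_3^\dag\D_tC\label{eq:G}
\end{gather}
for some differential functions $H^0$, $H^1$, $H^2$, $C$ and pairs $F^0,\dots,F^3$ of differential functions. The same holds near a point of~$\Omega_j$ if $V$ is only given near that point. Conversely, every choice of these functions gives a closure admitting~\eqref{eq:VortChars} on~$\Omega_j$.
\end{theorem}

\begin{proof}
Write $\equiv$ for equality modulo total divergences in $(t,x,y)$, and $\approx$ for equality modulo the image of~$\sdiv$. By Theorem~\ref{thm:Conjecture} with $\omega=t$, we have $f(t)R\equiv0$ for all~$f$ if and only if $R\approx0$.

By Theorem~\ref{thm:Conjecture} with $\omega=\zeta$, the function~$V$ admits all $\tilde h(\zeta)$ if and only if it has the form~\eqref{eq:Conjecture}. With $G=G^{xy}$ and $K=(G^{xt},G^{yt})$, this form is~\eqref{eq:V}. Put $\varkappa=K\cdot\nabla\zeta$. For any differential function~$\chi$, integration by parts gives
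\[
-\chi V\equiv G\{\chi,\zeta\}+\zeta_tK\cdot\nabla\chi-\varkappa\,\D_t\chi\equiv G\{\chi,\zeta\}+\zeta_tK\cdot\nabla\chi+\chi\,\D_t\varkappa.
\]
Substitute $\chi=h(t)$, $f(t)x$, $g(t)y$ and~$\psi$ in turn. With $R^s=-\zeta_tK\cdot\nabla\chi^s-\chi^s\D_t\varkappa$, the remaining characteristics are admitted if and only if
\begin{equation}\label{eq:Conditions}
\varkappa\approx0,\qquad G\lambda^1\approx R^1,\qquad G\lambda^2\approx R^2,\qquad G\lambda^3\approx R^3+\D_tC
\end{equation}
for some~$C$. No restriction to $\Omega_j$ has been used so far.

On $\Omega_j$ we have $Q_1\zeta_y=1$, so $\zeta_yQ_1^\dag B\approx B$ for any~$B$. Hence~\eqref{eq:K} implies $\varkappa\approx0$. Conversely, if $\varkappa=\sdiv F^0$, then~\eqref{eq:K} holds with $(H^1,H^2)=K$. By the spatial version of Lemma~\ref{lem:Finite}, the other three conditions in~\eqref{eq:Conditions} are equivalent to~\eqref{eq:G}.
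\end{proof}

\begin{remark}
If $V$ contains no time derivatives of~$\psi$, the same proof applies with $n=2$ and with $t$ as a parameter. It gives
\[
V=\{G,\zeta\},\qquad G=H^0+Q_s^\dag(\sdiv F^s-\lambda^sH^0).
\]
Closures without denominators are obtained by taking $G=\mathsf W^\dag H$, where $H$ is arbitrary and $\mathsf Wf$ is the Wronskian of $\lambda^1,\lambda^2,\lambda^3,f$ with respect to~$\D_x$.
\end{remark}

\begin{remark}
Equation~\eqref{eq:Vorticity} with $V=0$ also has the angular-momentum characteristic $\chi^4=x^2+y^2$. To preserve it as well, add $\lambda^4=\{\chi^4,\zeta\}$ to the list that defines $\Gamma$, $Q_s$ and~$\Omega_j$, and add a term $Q_4^\dag\D_t\tilde C$ with arbitrary~$\tilde C$ to~\eqref{eq:G}. The proof is unchanged.
\end{remark}

\section{Research perspective}\label{sec:ConclusionCP}\label{sec:Conclusion}

Under the assumptions of Theorem~\ref{thm:Main}, the inverse problem on conservation laws reduces, near generic points, to computing the annihilators of the prescribed characteristics. Three questions remain open.

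In the smooth case, Theorem~\ref{thm:Smooth} gives explicit conditions at a point. In the analytic case, the set~$U_0$ is only defined through Lemma~\ref{lem:Janet}. We do not know whether~\eqref{eq:Main} holds at every point where the principal symbols of all~$S_\mu$ are nonzero.

Proposition~\ref{pro:Dichotomy} concerns single equations. For systems with characteristics of bounded order that violate~(A), it is natural to ask whether~\eqref{eq:Main} holds generically up to a remainder of bounded order.

Finally, for the vorticity equation the criterion consisting of~\eqref{eq:V} and~\eqref{eq:Conditions} is valid on the whole jet space, but our solution of it is valid only on the sets~$\Omega_j$. A parameterization of all closures that are smooth across the steady flows is still missing.

\end{document}
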